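\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\XX}{\mathfrak X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Finite products of orthogonal projections\\ and their length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the finite products of orthogonal projections on a complex Hilbert space of arbitrary dimension. For every such operator we compute the least number of factors, up to an absolute multiplicative constant. We also describe, for each fixed $n$, the products of $n$ projections by means of a polynomial interpolation problem, which for $n=2$ is the canonical factorization of Crimmins.
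\end{abstract}

\section{Introduction}

Let $\cH$ be a complex Hilbert space, $L(\cH)$ its algebra of bounded operators and $\cP\subseteq L(\cH)$ the set of orthogonal projections. We write $R(T)$ and $N(T)$ for the range and the nullspace of $T$. This paper deals with the sets
$$
\XX_n=\{P_n\cdots P_1:\ P_1,\dots,P_n\in\cP\},\qquad \XX_\infty=\bigcup_{n\ge1}\XX_n,
$$
and with the \emph{length} $\ell(T)=\min\{n: T\in\XX_n\}$. Let $T\neq I$ and $d=\dim N(T)$. Our main result, Theorem \ref{main}, says that $T\in\XX_\infty$ if and only if, for some $\kappa>0$,
\begin{equation}\label{A}
|\la x-Tx,x\ra|\le\kappa\,(\|x\|^2-\|Tx\|^2)\qquad\text{for all }x\in\cH,
\end{equation}
and, for some integer $m$,
\begin{equation}\label{B}
\dim N(T^*)=d,\qquad \dim\overline{R(I-T)}\le md.
\end{equation}
The theorem also determines the order of the length. Let $\kappa(T)$ be the best constant in (\ref{A}) and let $D=I-T^*T$. By (\ref{A}), there is a unique bounded operator $B$ on $\overline{R(D)}$ such that $I-T=D^{1/2}BD^{1/2}$. Put $\mu(T)=\kappa(T)$ if $d$ is infinite, and
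\begin{equation}\label{mu}
\mu(T)=\kappa(T)+\frac1d\Big(\tr\re B+\max_j\, j\,s_j(\im B)\Big)
\end{equation}
if $d$ is finite, where $s_1\ge s_2\ge\cdots$ denote singular values. We prove that
$$
\tfrac15\,\mu(T)\le\ell(T)\le C\mu(T),
$$
with a constant $C$ which depends neither on $T$ nor on $\cH$.

The set $\XX_2$ is well understood. T. Crimmins (see \cite{RW}) showed that $T\in\XX_2$ if and only if $T=P_{\overline{R(T)}}P_{N(T)^\perp}$, where $P_\cM$ is the projection onto $\cM$. G. Corach and A. Maestripieri \cite{CM}, whose paper is our starting point, described all the factorizations and the polar decompositions of these operators. They also showed that Crimmins' condition is equivalent to one of Z. Sebesty\'en, namely $\la x-Tx,x\ra=\|x\|^2-\|Tx\|^2$ on $N(T)^\perp$, which should be compared with (\ref{A}). For recent work on $\XX_2$ see J. Bhattacharjee and J. Sarkar \cite{BS}.

The closest results on longer products are the following. K. H. Kuo and P. Y. Wu \cite{KW} proved that a matrix $T\ne I$ belongs to $\XX_\infty$ if and only if it is the orthogonal sum of an identity and a singular strict contraction. T. Oikhberg \cite{O} characterized the elements of $\XX_\infty$ of norm less than one on a separable space, estimated their length, and described the norm closure of $\XX_\infty$. For operators of norm one, two necessary conditions are known from the method of alternating projections. One is I. Halperin's inequality $\|x-Tx\|^2\le n(\|x\|^2-\|Tx\|^2)$ \cite{Hp}. The other is that the numerical range lies in a Stolz domain; see B. and F. Delyon \cite{DD}, M. Crouzeix \cite{Cr}, and C. Badea and D. Seifert \cite{BaS}. Their conjunction amounts to (\ref{A}). What is new here is the sufficiency of (\ref{A}) and (\ref{B}), with no assumption on the norm or on the space, and the two-sided estimate for each individual operator. To our knowledge the latter is new even for matrices.

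The paper is organized as follows. Section 2 collects notation and tools. In Section 3 we characterize each $\XX_n$, deduce an explicit test for three factors, and prove the lower bound for the length. Section 4 estimates the number of small rotations needed to produce a given unitary matrix. In Section 5 we apply this estimate to the unitary factor of a polar decomposition and obtain the main theorem.

\section{Preliminaries}

The letter $C$ stands for absolute constants, which may change from line to line; a subscript such as $C_\eps$ indicates dependence on that parameter alone. The Hilbert--Schmidt norm is $\|\cdot\|_2$ and $\mathbb T$ is the unit circle.

For every $T$, with $D=I-T^*T$, we have
\begin{equation}\label{id}
2\re(I-T)=D+(I-T)^*(I-T).
\end{equation}
Suppose that $T\ne I$ satisfies (\ref{A}). Then $T$ is a contraction, $\kappa(T)$ is the numerical radius of $B$, and (\ref{id}) gives
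\begin{equation}\label{basic}
B^*DB=2\re B-I,\qquad \|x-Tx\|^2\le2\kappa(T)\la Dx,x\ra .
\end{equation}
In particular $\re B\ge\frac12 I$ and $\frac12\le\kappa(T)\le\|B\|\le2\kappa(T)$. Moreover, $N(D)=N(I-T)$ reduces $T$. When proving upper bounds for the length we may remove this summand and assume that $D$ is injective.

Given an integer $d\ge1$, define for matrices
$$
\|X\|_w=\max_j\,\lceil j/d\rceil\, s_j(X)=\max_m\, m\,s_{(m-1)d+1}(X).
$$
This quantity is monotone on positive matrices, and $\|YXZ\|_w\le\|Y\|\|X\|_w\|Z\|$. Writing $m=m'+m''-1$ with $m',m''\ge m/2$ and using the Ky Fan inequalities for sums and products, we get
\begin{equation}\label{weak}
\|X+Y\|_w\le2\|X\|_w+2\|Y\|_w,\qquad \|YZY^*\|_w\le2\|Z\|\,\|YY^*\|_w .
\end{equation}
Whenever an invertible matrix $0\le D\le I$ is given, we put
$$
X^\flat=D^{-1/2}XD^{-1/2},\qquad \nu(X)=\|X^\flat\|_w+\frac1d\|XD^{-1/2}\|_2^2 .
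$$
Then $\nu(X+Y)\le2\nu(X)+2\nu(Y)$. Since $(XY)^\flat=X^\flat DY^\flat$, the norm $X\mapsto\|X^\flat\|$ is submultiplicative.

Given an orthogonal decomposition $\cH=\cM\oplus\cN$ and $b\in L(\cN,\cM)$, consider the \emph{rotation}
$$
W_b=\exp\hat b,\qquad \hat b=\begin{pmatrix}0&-b\\ b^*&0\end{pmatrix}.
$$
The compression of $W_b^{\pm1}$ to $\cM$ is $\cos|b^*|$, where $|b^*|=(bb^*)^{1/2}$. We need two classical theorems.

\begin{teo}[Davis \cite{Da}, Halmos \cite{Ha}]\label{two}
Let $\cN,\cN'$ be closed subspaces with $\dim(\cN\cap\cN'^\perp)=\dim(\cN^\perp\cap\cN')$. Then $\cN'=W_b\cN$ for some $b\in L(\cN,\cN^\perp)$ with $\|b\|\le\pi/2$.
\end{teo}

\begin{teo}[Rosenblum \cite{Ro}; see {\cite[Theorem 2.1]{DR}}]\label{FR}
A trigonometric polynomial of degree at most $k$, with coefficients in $L(\cM)$ and nonnegative on $\mathbb T$, equals $G(z)^*G(z)$ on $\mathbb T$ for some polynomial $G$ of degree at most $k$. The factor can be chosen outer. In particular, its coefficients then have their ranges in $\cE=\overline{R(G(0))}\subseteq\cM$.
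\end{teo}

It is a familiar fact that projecting onto a slowly moving subspace imitates a unitary operator; see, e.g., \cite{Oi}. We use it in the following form.

\begin{lem}\label{zeno}
Let $b_1,\dots,b_n\in L(\cN,\cM)$ and $\Lambda=\cos|b_n^*|\cdots\cos|b_1^*|$. Then $W_{b_1}\cdots W_{b_n}(\Lambda\oplus0)\in\XX_{n+1}$. If $E=\sum b_jb_j^*\le I$, then
$$
|\la x-\Lambda x,y\ra|\le\|E^{1/2}x\|\,\|E^{1/2}y\|\qquad(x,y\in\cM).
$$
\end{lem}

\begin{proof}
Let $V_0=I$, $V_j=W_{b_1}\cdots W_{b_j}$ and $P_j=V_jP_\cM V_j^*$. Since $V_j^*V_{j-1}=W_{b_j}^{-1}$, we have $P_n\cdots P_0=V_n(\Lambda\oplus0)$.

Put $A_j=I-\cos|b_j^*|$, so that $0\le A_j\le\frac12b_jb_j^*$. Let $x_0=x$, $x_j=(I-A_j)x_{j-1}$ and $\sigma^2=\sum\la A_jx_{j-1},x_{j-1}\ra$. By the Cauchy--Schwarz inequality, $|\la x-\Lambda x,y\ra|\le\sigma\|E^{1/2}y\|/\sqrt2$. Since $A_j\le I-(I-A_j)^2$, identity (\ref{id}) gives
$$
\sigma^2\le\|x\|^2-\|\Lambda x\|^2\le2\re\la x-\Lambda x,x\ra\le\sqrt2\,\sigma\|E^{1/2}x\|.
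$$
The estimate follows.
\end{proof}

\section{The set of products $P_n\cdots P_1$}

Given $P,Q\in\cP$, an \emph{interpolant} for $(T,P,Q)$ is an operator polynomial $F=PFQ$ such that
$$
F(0)=T,\qquad F(1)=PQ,\qquad \|F(z)\|\le1\quad(z\in\mathbb T).
$$
The next theorem is that of Crimmins when $k=0$. Its proof uses the Blaschke--Potapov factorization of polynomials with isometric values, a standard tool for para-unitary systems (see \cite{AJL}).

\begin{teo}\label{exact}
For $T\in L(\cH)$, $P,Q\in\cP$ and $k\ge0$, the following are equivalent:
\begin{enumerate}
\item $T=PQ_1\cdots Q_kQ$ for some $Q_1,\dots,Q_k\in\cP$;
\item there are an interpolant $F$ for $(T,P,Q)$, a Hilbert space $\cE$ and a polynomial $G$ with coefficients in $L(R(Q),\cE)$, both polynomials of degree at most $k$, such that $F^*F+G^*G$ is the identity of $R(Q)$ on $\mathbb T$ and
$$\dim N(G(1)^*)\le\dim\big(N(P)\cap N(Q)\big).$$
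\end{enumerate}
Moreover, $T\in\XX_{k+2}$ if and only if these conditions hold for the canonical pair $P=P_{\overline{R(T)}}$, $Q=P_{N(T)^\perp}$.
\end{teo}

\begin{proof}
$1\Rightarrow2$. The polynomial $\Theta(z)=\prod_{j=1}^k(Q_j+z(I-Q_j))$ is unitary on $\mathbb T$. Take $F=P\Theta Q$, $\cE=N(P)$ and $G=(I-P)\Theta|_{R(Q)}$. Then $N(G(1)^*)=N(P)\cap N(Q)$.

$2\Rightarrow1$. For $x\in R(Q)$ we have $\|G(1)x\|=\|(I-P)x\|$. Hence $G(1)x\mapsto(I-P)x$ defines an isometry of $\overline{R(G(1))}$ onto $N(P)\ominus(N(P)\cap N(Q))$. By the dimension condition it extends to an isometry $J:\cE\to N(P)$. The polynomial $\Phi=F|_{R(Q)}+JG=\sum_{j=0}^k\Phi_jz^j$ is isometric on $\mathbb T$, and $\Phi(1)$ is the inclusion of $R(Q)$ in $\cH$.

If $k\ge1$, the top coefficient of $\Phi^*\Phi$ gives $\Phi_0^*\Phi_k=0$. Let $Q_1$ be the projection onto $\overline{R(\Phi_0)}$. Then $(Q_1+z^{-1}(I-Q_1))\Phi(z)$ is a polynomial of degree at most $k-1$, isometric on $\mathbb T$, with the same value at $1$. After $k$ such steps we obtain $\Phi(z)=\prod_{j=1}^k(Q_j+z(I-Q_j))|_{R(Q)}$. Evaluating $P\Phi$ at $0$ gives item 1.

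Finally, if $T=P'XQ'$ with $P',Q'\in\cP$, the canonical pair satisfies $P\le P'$ and $Q\le Q'$. Thus $T=PTQ=PXQ$, as observed in \cite{BS}.
\end{proof}

In two cases the auxiliary polynomial $G$ can be eliminated.

\begin{cor}\label{elim}
\begin{enumerate}
\item If $\dim R(Q)\le\dim(N(P)\cap N(Q))$, the conditions of Theorem \ref{exact} hold if and only if there is an interpolant of degree at most $k$.
\item If $\dim\cH<\infty$, they hold if and only if there is an interpolant $F$ of degree at most $k$ with $\rank(Q-F^*F)\le\dim N(P)$ on $\mathbb T$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from the proof of $1\Rightarrow2$. Conversely, apply Theorem \ref{FR} to $Q-F^*F$ on $R(Q)$. Since $\cE\subseteq R(Q)$, item 1 follows. In item 2, $G(0)$ maps onto $\cE$, hence so does $G(z)$ for all but finitely many $z$. Therefore $\dim\cE\le\dim N(P)$. Subtracting $\rank G(1)=\rank (I-P)Q$ from both sides gives the dimension condition.
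\end{proof}

For $k=1$ there is only one candidate for $F$, and we get the following test.

\begin{cor}\label{three}
Let $F(z)=(1-z)T+zP_{\overline{R(T)}}P_{N(T)^\perp}$. If $\dim N(T)^\perp\le\dim(N(T)\cap N(T^*))$, then $T\in\XX_3$ if and only if $\|F\|\le1$ on $\mathbb T$. A matrix $T$ belongs to $\XX_3$ if and only if $P_{N(T)^\perp}-F^*F$ is nonnegative and has rank at most $\dim N(T)$ on $\mathbb T$.
\end{cor}

Below, $S\oplus0$ acts on $\cM\oplus\cN$, and an \emph{interpolant for} $S\in L(\cM)$ means one for $(S,I,I)$. It can be identified with an interpolant for $(S\oplus0,P_\cM,P_\cM)$. Compressing an interpolant for $S$ to a subspace gives an interpolant for the compression of $S$.

\begin{cor}\label{ball}
If $m\ge3$ and $\|S\|\le\cos^m(\pi/m)$, then $S$ has an interpolant of degree at most $m-1$. Hence $S\oplus0\in\XX_{m+1}$ if $\dim\cM\le\dim\cN$.
\end{cor}

\begin{proof}
The operator $S$ is a compression of $A^m$, where $A$ is $\cos(\pi/m)$ times a unitary operator. The spectrum of $A$ lies in the convex hull of the $m$-th roots of unity $\omega^j$. By the spectral theorem, $A=\sum\omega^jA_j$ with $A_j\ge0$ and $\sum A_j=I$. Thus $A\oplus0=P\Omega P$ on a larger space, where $P$ projects onto the space of $A$ and $\Omega$ is unitary with $\Omega^m=I$. Then $A^m\oplus0=\prod_{j=0}^m\Omega^jP\Omega^{-j}$, and both extreme factors equal $P$. Apply Theorem \ref{exact} and compress. The last assertion follows from Corollary \ref{elim}.
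\end{proof}

We deduce a first upper bound for the length, which will be needed only for a fixed value of $\kappa$. The factorization in its proof is a matrix form of the Liv\v sic--Brodski\u\i\ triangular model \cite{Br}.

\begin{lem}\label{crude}
Let $r=\dim\cM$ and $d=\dim\cN$ be finite and positive, and let $S\in L(\cM)$ satisfy (\ref{A}) with $\kappa\ge\frac12$. Then $\ell(S\oplus0)\le C_\kappa\lceil r/d\rceil$.
\end{lem}

\begin{proof}
We may assume that $D=I-S^*S$ is invertible. Write $X=I-S=D^{1/2}BD^{1/2}$.

Suppose first that $r\le d$. Define $G^{-1}=I+(8\kappa^2D)^{-1}$ and $S'=I-G^{-1/2}XG^{-1/2}$. By (\ref{id}) and $\|B\|\le2\kappa$,
$$
G^{1/2}(I-S'^*S')G^{1/2}=D-\frac{X^*D^{-1}X}{8\kappa^2}\ge\frac D2\ge\frac G{16\kappa^2}.
$$
Thus $\|S'\|^2\le1-1/(16\kappa^2)$, and by Corollary \ref{ball}, $S'$ has an interpolant $F$ of degree at most $C_\kappa$. Since $0\le G\le I$, the polynomial $I-G+G^{1/2}FG^{1/2}$ is a compression of $I\oplus F$, and it is an interpolant for $S$. Corollary \ref{elim} settles this case.

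In general, let $V=D^{1/2}B$ and $L=B^*$. Then $S=I-VL^{-1}V^*$ and $L+L^*-I=V^*V$. Split $\cM$ into $q=\lceil r/d\rceil$ orthogonal summands of dimension at most $d$ for which $L$ is block lower triangular. Write $V=(V_1,\dots,V_q)$ and $S_i=I-V_iL_{ii}^{-1}V_i^*$. Since $L_{ij}=V_i^*V_j$ for $i>j$, the equation $L\xi=V^*x$ reads
$$
L_{ii}\xi_i=V_i^*\Big(x-\sum_{j<i}V_j\xi_j\Big),\qquad i=1,\dots,q.
$$
Hence $S=S_q\cdots S_1$. If $\zeta=L_{ii}^{-1}V_i^*x$, then $\|x\|^2-\|S_ix\|^2=\|\zeta\|^2$ and $\la x-S_ix,x\ra=\la\zeta,L_{ii}\zeta\ra$. So $S_i$ satisfies (\ref{A}) with the same $\kappa$. It is the identity outside the reducing subspace $R(V_i)$, and the first case applies to $S_i\oplus0$.
\end{proof}

We end this section with the necessary conditions. The last estimate in the proof is a version of Matsaev's weak type inequality for Volterra operators \cite{GK}.

\begin{pro}\label{nec}
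If $I\ne T\in\XX_n$, then (\ref{A}) and (\ref{B}) hold, $\kappa(T)\le(n+1)/2$ and $\mu(T)\le5n$.
\end{pro}

\begin{proof}
Let $T=P_n\cdots P_1$ and $\delta=\max_j\dim N(P_j)$. The closed span of the spaces $N(P_j)$ reduces every $P_j$, has dimension at most $n\delta$, and contains $R(I-T)$, $N(T)$ and $N(T^*)$. If $\delta$ is finite, counting ranks in this span gives $\dim N(T^*)=d\ge\delta$. If $\delta$ is infinite, let $j$ be the first index with $\dim N(P_j)=\delta$. The vectors of $N(P_j)$ orthogonal to all $N(P_i)$, $i<j$, form a subspace of $N(T)$ of dimension $\delta$. Thus $d=\delta$, and likewise $\dim N(T^*)=\delta$. This proves (\ref{B}).

Let $\mathcal K$ be the external orthogonal sum of the $N(P_j)$. Define $\Delta:\cH\to\mathcal K$ and $L\in L(\mathcal K)$ by
$$
(\Delta x)_j=(I-P_j)P_{j-1}\cdots P_1x,\qquad \la L\xi,\eta\ra=\sum_{i\le j}\la\xi_j,\eta_i\ra .
$$
The vector $(\Delta x)_j$ is orthogonal to $P_j\cdots P_1y=y-\sum_{i\le j}(\Delta y)_i$. Therefore $\Delta^*\Delta=D$ and $\Delta^*L\Delta=I-T$, so $B$ is unitarily equivalent to a compression of $L$. We have
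$$
|\la L\xi,\xi\ra|\le\tfrac{n+1}2\|\xi\|^2,\qquad 2\re\la L\xi,\xi\ra=\|\xi\|^2+\Big\|\sum\xi_j\Big\|^2\ge0.
$$
The first inequality gives the bound for $\kappa(T)$.

Let $d$ be finite and write $L=A+iH$ with $A\ge0$ and $H=H^*$. The matrix $L$ is triangular with unit diagonal, and $\dim\mathcal K\le nd$. Hence $\tr\re B\le\tr A\le nd$. For $s>0$,
$$
(s+1)^{\dim\mathcal K}=\det(s+iH)\,\det\big(I+A^{1/2}(s+iH)^{-1}A^{1/2}\big).
$$
The last matrix has real part at least $I$, so its determinant has modulus at least one. Thus $\prod_k(1+s_k(H)^2/s^2)^{1/2}\le e^{nd/s}$. Taking $s=s_j(H)$, if this is positive, we get $js_j(\im B)\le js_j(H)\le2nd/\log2\le3nd$.
\end{proof}

\section{Products of rotations}

In this section $\cM$ and $\cN$ are finite dimensional and $d=\dim\cN\ge1$. Given a unitary $U$ and a positive $E$ in $L(\cM)$, let $c(U,E)$ be the least $n\ge0$ for which there are $b_1,\dots,b_n\in L(\cN,\cM)$ and a unitary $U'\in L(\cN)$ such that
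$$
W_{b_1}\cdots W_{b_n}=U\oplus U',\qquad \sum b_jb_j^*\le E;
$$
put $c(U,E)=\infty$ if there is no such $n$. This number decreases when $E$ increases. Reversing a product shows that $c(U^{-1},E)=c(U,E)$. Concatenating products, and using $W_b=(W_{b/k})^k$ for integers $k\ge1$, we get
\begin{equation}\label{rules}
c(U_1U_2,E_1+E_2)\le c(U_1,E_1)+c(U_2,E_2),\qquad c(U,E/k)\le k\,c(U,E).
\end{equation}
The aim of the section is the following estimate.

\begin{teo}\label{rot}
Let $U\in L(\cM)$ be unitary, $0\le D\le I$ invertible and $N\ge1$. If $\dim\cM\le Nd$ and $\nu(I-U)\le N$, then $c(U,D)\le CN$.
\end{teo}

We first treat commuting pairs $(U,E)$. We then approximate a general $U$ by products of unitaries from such pairs, and finally remove the error by induction. The first lemma says that one rotation can absorb a phase in a new direction at almost no cost in the old direction. When $d=1$, we identify $b$ with a vector of $\cM$.

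\begin{lem}\label{local}
There are absolute constants $C_0,\eta_0>0$, with $C_0\eta_0\le1$, having the following property. Let $d=1$, let $e\in\cM$ be a unit vector, $b\perp e$, $\theta\ge0$ and $\eta=\|b\|^2+\theta\le\eta_0$. Then there are $b_1,\dots,b_4\in\operatorname{span}\{b,e\}$ and $\omega\in\mathbb T$ such that
$$
W_b\,(\exp(i\theta ee^*)\oplus1)=W_{b_1}\cdots W_{b_4}(I\oplus\omega),\qquad
4\sum b_jb_j^*\le(1+C_0\eta)(bb^*+24\,\theta ee^*).
$$
\end{lem}

\begin{proof}
For a Hermitian $2\times2$ matrix $\Gamma$ with $\|\Gamma\|<1$, give the $3\times3$ matrices the associative product $X\circ X'=X(\Gamma\oplus1)X'$. Let $Z_\Gamma(X_1,\dots,X_k)$ be the Campbell--Hausdorff series of $\log(e^{X_1}\cdots e^{X_k})$ for this product. It converges for $\sum\|X_j\|<\log2$, depends smoothly on $\Gamma$ and the $X_j$, and is skew-Hermitian if the $X_j$ are. Let $a=1/10$, $f=(1,0)^t$, and let $E_{jj}$ be the diagonal matrix units. Consider the equation
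\begin{equation}\label{CH}
Z_\Gamma(\hat\xi_1,\dots,\hat\xi_4,i\varphi E_{33})=Z_\Gamma(a\hat f,ia^2E_{22}).
\end{equation}
The unknowns are $\varphi\in\mathbb R$ and the complex $2\times4$ matrix $\Xi=(\xi_1,\dots,\xi_4)$.

For $\Gamma=0$, the matrices $X\oplus0$ annihilate everything, and $\hat\xi\circ\hat\xi'=-\xi\xi'^*\oplus0$. So for $\Gamma=0$ and $\varphi=0$, equation (\ref{CH}) becomes
$$
\Xi u=af,\qquad \Xi J\Xi^*=\operatorname{diag}(0,2ia^2),
$$
where $u=(1,1,1,1)^t$ and $J_{jk}=\operatorname{sgn}(j-k)$. The vector
$$
z=\tfrac12(1+i,\,-1-3i,\,-1+3i,\,1-i)^t
$$
satisfies $z^*u=z^*Ju=0$, $z^*Jz=2i$ and $\|z\|^2=6$. Hence the matrix $\Xi_0$ whose adjoint has columns $au/4$ and $az$ is a solution, and $\Xi_0\Xi_0^*=a^2\operatorname{diag}(1/4,6)$.

The vectors $u,Ju,Jz$ are linearly independent. So, for an increment $\Xi'$, both $\Xi'u$ and $\Xi'J\Xi_0^*$ can be prescribed arbitrarily. It follows that, at this solution, the derivative in $\Xi$ of the left side of (\ref{CH}) reaches every skew-Hermitian matrix with zero $(3,3)$ entry. The derivative in $\varphi$ has $(3,3)$ entry $i$, since that entry vanishes in all commutators. By the implicit function theorem, for small $\Gamma$ there is a solution with $\|\Xi-\Xi_0\|\le C\|\Gamma\|$. It satisfies $\Xi\Xi^*\le(1+C\|\Gamma\|)\Xi_0\Xi_0^*$.

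Now let $Y:\mathbb C^2\to\cM$ have columns $b/a$ and $\sqrt\theta\,e/a$, and take $\Gamma=Y^*Y$, so that $\|\Gamma\|\le\eta/a^2$. The map $X\mapsto(Y\oplus1)X(Y\oplus1)^*$ carries $\circ$ to the operator product. Apply it to (\ref{CH}), exponentiate, and put $b_j=Y\xi_j$.
\end{proof}

We fix $\theta_0=\min\{1,\eta_0/25\}$.

\begin{lem}\label{diag}
Let $e_1,\dots,e_q\in\cM$ be orthonormal, $0\le\theta_j\le\theta_0$ and $1\le t_j\le N/\lceil j/d\rceil$. Put $K=\sum\theta_je_je_j^*$, $E=\sum t_j^{-1}\theta_je_je_j^*$ and $\tau=\frac1d\sum t_j\theta_j$. Then
$$c(e^{\pm iK},E)\le C(N+\tau).$$
\end{lem}

\begin{proof}
Suppose first that $d=1$. For $j=0,\dots,q$ we construct a list of at most $4j+1$ pairs $(b,m)$, with $m>0$, $b\in\operatorname{span}\{e_1,\dots,e_j\}$ and $\|b\|^2\le24\theta_0$. The ordered product of the $W_b$ will be $\exp(i\sum_{l\le j}\theta_le_le_l^*)\oplus\omega$ for some $\omega\in\mathbb T$, and the sums over the list will satisfy
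$$
\sum m\ge4N,\qquad \sum\frac{bb^*}m\le24\sum_{l\le j}\frac{\theta_l}{t_l}e_le_l^*,
$$
$$
\sum m(1+2C_0\|b\|^2)\le4N+13C_0\sum_{l\le j}t_l\theta_l .
$$
For $j=0$ take the single pair $(0,4N)$.

The list for $j-1$ contains a pair with $m>N/j\ge t_j$. Replace it by $(sb,sm)$ and $((1-s)b,(1-s)m)$, where $sm=t_j$. This preserves the product and the first two sums, and does not increase the third. Rename the first new pair $(b,t_j)$.

The operator $\exp(i\theta_je_je_j^*)\oplus1$ commutes with all the rotations in the list, so we may insert it just after this $W_b$. Apply Lemma \ref{local} and replace $(b,t_j)$ by the four pairs $(b_k,m')$, where $m'=(1+C_0\eta)t_j/4$ and $\eta=\|b\|^2+\theta_j$. Moving the factor $I\oplus\omega$ to the right end only multiplies the subsequent vectors by a unimodular scalar. The first two inequalities persist. Taking traces in Lemma \ref{local} gives $\sum\|b_k\|^2\le\frac12(\|b\|^2+24\theta_j)\le24\theta_0$. Since $m'\le t_j/2$, we also get
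$$
\sum_{k=1}^4m'(1+2C_0\|b_k\|^2)\le t_j(1+2C_0\|b\|^2)+13C_0t_j\theta_j .
$$
This completes the construction. In the last list, cut each $W_b$ into $\lceil m\rceil$ equal rotations. As $q\le N$, we obtain $c(e^{iK},24E)\le C(N+\tau)$, and (\ref{rules}) removes the factor $24$.

For general $d$, distribute the indices $1,\dots,q$ successively among $d$ classes. When $j$ is to be placed, fewer than $d/2$ classes have more than $2(j-1)/d$ members, and fewer than $d/2$ classes have $\sum t_l\theta_l>2\tau$. Put $j$ in one of the remaining classes. If it becomes the $k$-th member, then $k\le3\lceil j/d\rceil$, so $t_j\le3N/k$. In the end each class has $\sum t_l\theta_l\le2\tau+N$. Apply the case $d=1$ to each class, using its own vector from an orthonormal basis of $\cN$. The $d$ products act on mutually orthogonal subspaces. Pad them with identities to the same number of factors and take direct sums.
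\end{proof}

The next lemma produces the orthogonal families to which Lemma \ref{diag} will be applied.

\begin{lem}\label{split}
Let $Y$ be an operator defined on an orthogonal sum $\cE_0\oplus\dots\oplus\cE_L$, where $\dim\cE_k\le d\,4^{L-k}$. There are orthonormal bases of the $\cE_k$ whose union has a partition $\cB_0,\dots,\cB_L$ such that, for each $p$:
\begin{enumerate}
\item the vectors $Yf$, $f\in\cB_p$, are mutually orthogonal;
\item for each $k$, at most $d\lfloor4^{L-p-k}\rfloor$ elements of $\cB_p$ lie in $\bigoplus_{l\ge k}\cE_l$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_k=d\lfloor4^{L-k}\rfloor$, so that $a_{L+1}=0$. For $k=L,L-1,\dots,0$ choose $\cF_k\subseteq\cE_k$ with
$$
\dim\cF_k=\max\{0,\dim\cE_k-a_{k+1}\}\le a_k-a_{k+1}
$$
and $Y\cF_k\perp Y\cF_l$ for $l>k$. This is possible because orthogonality imposes at most $\sum_{l>k}(a_l-a_{l+1})=a_{k+1}$ linear conditions. In each $\cF_k$ take an orthonormal basis which diagonalizes the compression of $Y^*Y$, and let $\cB_0$ be the union of these bases. Since $\dim(\cE_k\ominus\cF_k)\le a_{k+1}$, we may continue with these complements and with $L-1$ in place of $L$.
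\end{proof}

For selfadjoint $A$, let $\gamma(A)=(I-iA)(I+iA)^{-1}$.

\begin{lem}\label{approx}
Under the hypotheses of Theorem \ref{rot}, for each $\eps>0$ we can write $U=U_1\gamma(A)$, with $U_1$ unitary and $A$ selfadjoint, so that
$$
c(U_1,D)\le C_\eps N,\qquad \nu(A)+\nu(I-\gamma(A))\le\eps N.
$$
\end{lem}

\begin{proof}
\emph{Step 1: an algebra norm.} Write $U=e^{iK}$ with $K=K^*$ and $\|K\|\le\pi$. By the functional calculus, $K^2\le C(I-U)^*(I-U)=2C\re(I-U)$, and $K=\im U+KZK$ with $\|Z\|\le C$. Hence (\ref{weak}) gives $\nu(K)+\nu(K^2)\le CN$. Define
$$
G_1=D^{1/2}(I+|K^\flat|)D^{1/2}+K^2,\qquad G=G_1(I+G_1)^{-1}.
$$
Since $\|D^{1/2}|K^\flat|\,\|_2=\|KD^{-1/2}\|_2$ and $\dim\cM\le Nd$, we have $\nu(G_1)\le CN$. The matrix $G$ is invertible, $0\le G\le I$, $G\le G_1$ and $G^2\le G_1^2$. Thus $\nu(G)\le CN$.

We claim that $\pm K\le5G$. Write $x=x_1+x_2$ with $x_1=(I+G_1)^{-1}x$ and $x_2=Gx$. Then $\la Gx,x\ra=\la G_1x_1,x_1\ra+\|x_2\|^2$. As $\pm K\le G_1$ and $K^2\le G_1$,
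$$
|\la Kx,x\ra|\le\la G_1x_1,x_1\ra+2\|Kx_1\|\|x_2\|+\pi\|x_2\|^2\le5\la Gx,x\ra .
$$
So $K=G_+-G_-$, where $G_+=5G+K$ and $G_-=5G$ satisfy $0\le G_\pm\le10G$ and $\nu(G_\pm)\le CN$. Consider the norm
$$
\|X\|_*=\max\big\{\|G^{-1/2}XG^{-1/2}\|,\ (Nd)^{-1/2}\|XD^{-1/2}\|_2\big\}.
$$
Because $G\le I$, it dominates the operator norm and is submultiplicative. In particular, multiplication by $I+X$, on either side, increases it by a factor of at most $1+\|X\|_*$. By (\ref{weak}), applied with $Y=D^{-1/2}G^{1/2}$,
\begin{equation}\label{star}
\nu(X)\le CN\|X\|_*\qquad\text{if }\|X\|_*\le1.
\end{equation}

\emph{Step 2: decomposition of $G_\pm$.} Choose an integer $L\ge0$ with
$$
\max\{N,4\|G_+^\flat\|_w,4\|G_-^\flat\|_w\}\le4^L\le CN.
$$
Fix a sign, and let $H=G_\pm^\flat$ and $Y=D^{1/2}H^{1/2}$, so that $YY^*=G_\pm$. Let $\cE_0$ be the spectral subspace of $H$ for $[0,1]$, and let $\cE_k$, $k\ge1$, be the one for $(4^{k-1},4^k]$. By the choice of $L$, we have $\cE_k=\{0\}$ for $k>L$ and $\dim\cE_k\le d\,4^{L-k}$. Take the basis and the partition given by Lemma \ref{split}.

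For a basis vector $f\in\cE_k$, put $t_f=4^k$ and $\tilde Hf=t_ff$. Then $\tilde H$ commutes with $H$, $H\le\tilde H$ and $H\tilde H\le I+4H^2$. Hence
\begin{equation}\label{sums}
\begin{gathered}
\sum_f t_f^{-1}(Yf)(Yf)^*=Y\tilde H^{-1}Y^*\le D,\\
\sum_f t_f\|Yf\|^2=\tr Y\tilde HY^*\le\tr D+4\|G_\pm D^{-1/2}\|_2^2\le CNd.
\end{gathered}
\end{equation}
Let $Q$ be the projection onto the span of any set of basis vectors. Then $0\le YQY^*\le10G$ and
$$
\|YQY^*D^{-1/2}\|_2^2=\tr YQHQY^*\le\tr Y\tilde HY^*\le CNd,
$$
so $\|YQY^*\|_*\le C$. Define
$$
K_p^\pm=\sum_{f\in\cB_p}(Yf)(Yf)^*,\qquad E_p^\pm=\sum_{f\in\cB_p}t_f^{-1}(Yf)(Yf)^*,\qquad \tau_p^\pm=\frac1d\sum_{f\in\cB_p}t_f\|Yf\|^2,
$$
and $S_p=\sum_{q\ge p}(K_q^+-K_q^-)$. Then $S_0=K$, and the norms $\|K_p^\pm\|_*$ and $\|S_p\|_*$ are bounded by an absolute constant.

Discard from $\cB_p$ the vectors with $Yf=0$, and order the others by decreasing $t_f$. By Lemma \ref{split}, the $j$-th one satisfies $t_f\lceil j/d\rceil\le4^{L-p}$. Also $\|Yf\|^2\le10$. Lemma \ref{diag} therefore gives, for $0<h\le\theta_0/10$,
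\begin{equation}\label{piece}
c(e^{\pm ihK_p^\pm},hE_p^\pm)\le C(4^{L-p}+h\tau_p^\pm).
\end{equation}

\emph{Step 3: a nested Lie--Trotter product.} Let $m$ be an integer larger than a suitable absolute constant, and let $h_p=2^{-p}/m$. Define
$$
X_{L+1}=I,\qquad X_p=e^{ih_pK_p^+}e^{-ih_pK_p^-}X_{p+1}^2,\qquad U_1=X_0^m .
$$
Each factor $e^{\pm ih_pK_p^\pm}$ occurs $1/h_p$ times in $U_1$. By (\ref{rules}), (\ref{sums}) and (\ref{piece}),
$$
c(U_1,D)\le2c(U_1,2D)\le C\sum_p\big(m2^p4^{L-p}+\tau_p^++\tau_p^-\big)\le CmN.
$$
Expanding the exponentials, we find an absolute constant $C_1$ such that
$$
\|e^{ih_pK_p^+}e^{-ih_pK_p^-}e^{ih_pS_{p+1}}-e^{ih_pS_p}\|_*\le C_1h_p^2 .
$$
Let $\delta_p=\|X_p-e^{ih_pS_p}\|_*$, so that $\delta_{L+1}=0$. If $\delta_{p+1}\le4C_1h_{p+1}^2=C_1h_p^2$, then
$$
\delta_p\le C_1h_p^2+e^{Ch_p}(2+\delta_{p+1})\delta_{p+1}\le C_1h_p^2+3\delta_{p+1}\le4C_1h_p^2 .
$$
Thus $\delta_0\le4C_1/m^2$, and telescoping gives $\|U_1-U\|_*\le C/m$. Multiplying by $U^{-1}=e^{-iK}$ and using a Neumann series, we see that $U'=U_1^{-1}U$ satisfies $\|I-U'\|_*\le C/m$. Hence $U'=\gamma(A)$, where $A=-i(I-U')(I+U')^{-1}$ is selfadjoint and $\|A\|_*\le C/m$. By (\ref{star}), it suffices to take $m$ large in terms of $\eps$.
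\end{proof}

\begin{proof}[Proof of Theorem \ref{rot}]
We first show that there is an absolute $\delta\in(0,\frac12]$ such that
\begin{equation}\label{small}
c(\gamma(A),D)\le CN\qquad\text{if }A=A^*\text{ and }\|A^\flat\|\le\delta.
\end{equation}
Let $\alpha>0$ be small, $\delta=\alpha^2$ and $G=-i\log(e^{i\alpha D}\gamma(A))$. Power series in the algebra norm $\|X^\flat\|$ give $\|G^\flat-\alpha I\|\le C\alpha^2$. So we can fix $\alpha\le\theta_0/3$ such that $0\le G\le2\alpha D$. Now $\gamma(A)=e^{-i\alpha D}e^{iG}$. Lemma \ref{diag} applies to both factors, with all $t_j=1$ and with $2N$ in place of $N$. This proves (\ref{small}).

Write $U=U_1\gamma(A)$ as in Lemma \ref{approx}. Let $A^\flat=H_1+H_2$, where $H_1$ and $H_2$ are the spectral parts inside and outside $[-\delta,\delta]$. Put
$$
A_1=D^{1/2}H_1D^{1/2},\qquad U_2=\gamma(A_1),\qquad U_3=U_2^{-1}\gamma(A).
$$
Then $U=U_1U_2U_3$, and (\ref{small}) applies to $U_2$. We have $I-U_2=2i(I+iA_1)^{-1}A_1$, and $D^{-1/2}A_1D^{1/2}=H_1D$ has norm at most $\frac12$. Consequently,
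$$
\nu(I-U_2)\le4\nu(A_1)\le4\nu(A),\qquad \|D^{-1/2}U_2^{-1}D^{1/2}\|\le3.
$$
Since $I-U_3=U_2^{-1}\big((I-\gamma(A))-(I-U_2)\big)$, it follows that $\nu(I-U_3)\le C\eps N$. By the resolvent identity, $\rho=\rank(I-U_3)$ equals $\rank H_2$, so $\delta\lceil\rho/d\rceil\le\eps N$. Fix the absolute constant $\eps$ so that
$$
\nu(I-U_3)\le N/6,\qquad \lceil\rho/d\rceil\le N/6 .
$$
By (\ref{rules}), there is an absolute constant $C_2$ such that
\begin{equation}\label{rec}
c(U,D)\le3c(U,3D)\le3C_2N+3c(U_3,D).
\end{equation}

We prove that $c(U,D)\le6C_2N$ by induction on the least $k$ with $N<6^k$. If $\rho=0$, and in particular if $N<6$, this follows from (\ref{rec}). Otherwise, let $\cM'=R(I-U_3)$, which reduces $U_3$. Let $D'$ be the inverse of the compression of $D^{-1}$ to $\cM'$. Then $D^{-1/2}|_{\cM'}=JD'^{-1/2}$ for an isometry $J$. Hence $(D'\oplus0)^\flat=JJ^*$, so that $D'\oplus0\le D$. Also, $\nu(I-U_3)$ has the same value when computed on $\cM'$ with $D'$. The induction hypothesis, with $N/6$ in place of $N$, gives $c(U_3,D)\le C_2N$. Now (\ref{rec}) completes the proof.
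\end{proof}

\section{Polar decompositions and the set $\XX_\infty$}

\begin{teo}\label{main}
An operator $T\in L(\cH)$, $T\ne I$, is a finite product of orthogonal projections if and only if it satisfies (\ref{A}) and (\ref{B}). In this case
$$
\tfrac15\,\mu(T)\le\ell(T)\le C\mu(T),
$$
where $C$ is an absolute constant. If $N(T)$ is infinite dimensional, then
$$2\kappa(T)-1\le\ell(T)\le C\kappa(T).$$
\end{teo}

Necessity and the lower bounds were proved in Proposition \ref{nec}. For the converse we begin with operators of the form $S\oplus0$.

\begin{pro}\label{fin}
Let $r=\dim\cM$ and $d=\dim\cN$ be finite and positive. Let $S\in L(\cM)$, $\|S\|<1$, $D=I-S^*S$ and $B=(I-S)^\flat$. Then
$$
\ell(S\oplus0)\le CN,\qquad\text{where }N=\|B\|_w+\frac1d\tr\re B .
$$
\end{pro}

\begin{proof}
Since $\re B\ge\frac12I$, we have $\lceil r/d\rceil\le2N$. Take a polar decomposition $S=U|S|$ with $U$ unitary. Put $\Phi=(I+|S|)^{-1}$ and $V=(I-U)D^{-1/2}$. From $I-S=(I-U)+UD\Phi$ we obtain
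$$
V=D^{1/2}B-UD^{1/2}\Phi,\qquad B=(I-U)^\flat+\Phi+V^*UD^{1/2}\Phi .
$$
The first identity gives $s_j(V)\le s_j(B^*DB)^{1/2}+1\le s_j(B^*DB)+2$. By (\ref{basic}), $\|V\|_2^2\le CNd$ and $\|V\|_w\le CN$. The second identity then shows that $\nu(I-U)\le CN$.

By Theorem \ref{rot} and (\ref{rules}), $c(U,D/7)\le CN$. Lemma \ref{zeno} provides $\Lambda$ with $\ell(U\Lambda\oplus0)\le CN$ and $\|(I-\Lambda)^\flat\|\le1/7$. Thus $\Lambda^{-1}=I+Z$ with $\|Z^\flat\|\le1/6$. Since $|S|$ commutes with $D$, the operator $S'=\Lambda^{-1}|S|$ satisfies
$$
\|(I-S')^\flat\|=\|\Phi-Z^\flat|S|\,\|\le2,
$$
$$
(I-S'^*S')^\flat=I-|S|(Z+Z^*+Z^*Z)^\flat|S|\ge\tfrac12I .
$$
Hence $\kappa(S')\le4$, and $\ell(S'\oplus0)\le CN$ by Lemma \ref{crude}. Finally, $S\oplus0=(U\Lambda\oplus0)(S'\oplus0)$.
\end{proof}

\begin{cor}\label{inf}
Let $\cM,\cN$ be arbitrary Hilbert spaces with $\dim\cM\le\dim\cN$. If $S\in L(\cM)$ satisfies (\ref{A}) with $\kappa\ge\frac12$, then $\ell(S\oplus0)\le C\kappa$.
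\end{cor}

\begin{proof}
The compression $S_\cF$ of $S$ to a finite dimensional subspace $\cF$ satisfies (\ref{A}) with the same $\kappa$. Remove its fixed space and apply Proposition \ref{fin} with $d=\dim\cF$; here $N\le3\kappa$. Thus $S_\cF\oplus0\in\XX_k$ on $\cF\oplus\cF$, with $k\le C\kappa$ independent of $\cF$. By Theorem \ref{exact} with $P=Q=I\oplus0$, the operator $S_\cF$ has an interpolant of degree at most $k$.

Extend these polynomials by zero to $\cM$. Their coefficients are contractions, so they converge in the weak operator topology along a subnet of the net of all $\cF$. The limit is an interpolant for $S$ of degree at most $k$. By Corollary \ref{elim}, $S\oplus0\in\XX_{k+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (\ref{A}) and (\ref{B}), and put $\kappa=\kappa(T)$. We may suppose that $D=I-T^*T$ is injective. By (\ref{B}), either $1\le d\le\dim\cH<\infty$, or $d=\dim\cH$ is infinite.

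There are subspaces $\cN\subseteq N(T)$ and $\cN'\subseteq N(T^*)$ of dimension $d$ to which Theorem \ref{two} applies. If $d$ is finite, take the whole nullspaces. If $d$ is infinite, let $\mathcal A=N(T)\cap N(T^*)^\perp$ and $\mathcal A'=N(T^*)\cap N(T)^\perp$. For the pair $N(T)\ominus\mathcal A$, $N(T^*)\ominus\mathcal A'$, both intersections in Theorem \ref{two} are trivial, so these two spaces have the same dimension. If it is $d$, take this pair. Otherwise $\mathcal A$ and $\mathcal A'$ are orthogonal subspaces of dimension $d$, and we take them.

Let $\cM=\cN^\perp$ and $\cN'=W_b\cN$, with $\|b\|\le\pi/2$. Consider $\Pi=b^*\oplus I:\cM\oplus\cN\to\cN\oplus\cN$. For $y\in\cM$,
$$
\|P_{\cN'}y\|=\|\sin|b^*|\,y\|\ge\tfrac2\pi\|b^*y\|.
$$
Hence $\|\Pi x\|\le C(\|P_\cN x\|+\|P_{\cN'}x\|)$ for all $x\in\cH$. We have $P_\cN\le D$ and $P_{\cN'}x=P_{\cN'}(x-Tx)$. Therefore (\ref{basic}) gives
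\begin{equation}\label{Pi}
\|\Pi x\|^2+\|\Pi Tx\|^2\le C\kappa\la Dx,x\ra .
\end{equation}

For an integer $m\ge2$, let $\Lambda=\cos^m(|b^*|/m)$ and $T'=(\Lambda^{-1}\oplus I)W_b^*T$. Since $R(T)\subseteq W_b\cM$ and $T\cN=\{0\}$, we have $T'=S\oplus0$ for some $S\in L(\cM)$, and $T=W_b(\Lambda\oplus0)T'$. By Lemma \ref{zeno}, $W_b(\Lambda\oplus0)\in\XX_{m+1}$.

Observe that $\hat b=\Pi^*\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)\Pi$ and that $I\le\Lambda^{-1}\le\Lambda^{-2}\le I+Cbb^*/m$. So $W_b^*$, $\Lambda^{-1}\oplus I$ and their product all have the form $I+\Pi^*Z\Pi$ with $\|Z\|\le C$. By (\ref{Pi}),
$$
0\le\|T'x\|^2-\|Tx\|^2\le\frac Cm\|\Pi W_b^*Tx\|^2\le\frac{C\kappa}m\la Dx,x\ra .
$$
Thus we can choose $m\le C\kappa$ so that $D'=I-T'^*T'$ satisfies $D/2\le D'\le D$. Again by (\ref{Pi}),
$$
T'-T=\Pi^*Z\Pi T=D^{1/2}B_1D^{1/2},\qquad \|B_1\|\le C\kappa .
$$
Hence $\kappa(T')\le C\kappa$. If $d$ is infinite, Corollary \ref{inf} gives $\ell(T')\le C\kappa$, and so $\ell(T)\le C\kappa$.

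If $d$ is finite, then $\rank B_1\le2d$ and $D'$ is invertible. We have $I-T'=D'^{1/2}B'D'^{1/2}$, where $B'=J^*(B-B_1)J$ and $J=D^{1/2}D'^{-1/2}$ satisfies $\|J\|^2\le2$. Since $\re B\ge0$, we have $js_j(\re B)\le\tr\re B$, and so $\|B\|_w\le C\mu(T)$ by (\ref{mu}) and (\ref{weak}). Therefore
$$
\|B'\|_w+\frac1d\tr\re B'\le C\Big(\|B\|_w+\frac1d\tr\re B+\kappa\Big)\le C\mu(T).
$$
Here $B'$ is the direct sum of the corresponding operator for $S$ and the identity of $\cN$. Proposition \ref{fin} gives $\ell(T')\le C\mu(T)$, the case $\cM=\{0\}$ being trivial. Thus $\ell(T)\le m+1+\ell(T')\le C\mu(T)$.
\end{proof}

\begin{cor}
Let $\cH$ be separable, and let $T\in L(\cH)$ be such that $I-T$ has infinite rank. Then $T\in\XX_\infty$ if and only if $N(T)$ and $N(T^*)$ are infinite dimensional and there is $K>0$ such that, for all $x\in\cH$,
$$
\|x-Tx\|^2\le K(\|x\|^2-\|Tx\|^2),\qquad |\im\la Tx,x\ra|\le K\re\la x-Tx,x\ra .
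$$
\end{cor}

\begin{proof}
By (\ref{id}), the two inequalities together are equivalent to (\ref{A}).
\end{proof}

\begin{rem}
a) Neither inequality of the corollary can be omitted, even for contractions. Let $T=S\oplus0$ with $\cN$ infinite dimensional. If $S=(I+U)/2$, where $U$ is the bilateral shift, only the first one holds. If $S=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, only the second one holds.

b) If $\|T\|<1$, then (\ref{A}) is automatic and $\kappa(T)\le(1-\|T\|)^{-1}$. This is why no condition of this kind is needed in the situations treated in \cite{KW} and \cite{O}. For a normal contraction $T\ne I$, $\kappa(T)$ is the supremum of $|1-\lambda|/(1-|\lambda|^2)$ over the points $\lambda\neq1$ of the spectrum.

c) The real and imaginary parts of $B$ do play different roles in (\ref{mu}). Let $T=\operatorname{diag}(\lambda_1,\dots,\lambda_r,0)$, where $\lambda_j=(1-\beta_j)/\overline{\beta_j}$, $\re\beta_j>\frac12$ and $\beta_j\ne1$. Then $d=1$ and $B=\operatorname{diag}(\beta_1,\dots,\beta_r,1)$. The length of $T$ is of order $r$ if $\beta_j=1+ir/j$, of order $r\log r$ if $\beta_j=1+r/j$, and of order $r^2$ if $\beta_j=1+ir$. In all three cases $\kappa(T)$ is of order $r$.

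d) We have not tried to optimize the constant $C$. The exact value of $\ell(T)$ is determined by Theorem \ref{exact}, but only implicitly.
\end{rem}

\end{document}
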